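\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\jump}[1]{[\![#1]\!]}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Pointwise Estimates for a Point Mass in a Viscous Fluid]{A Short Proof of the Pointwise Estimates for a Point Mass in a One-Dimensional Viscous Compressible Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koike [J. Differential Equations \textbf{271} (2021), 356--413] proved pointwise estimates for the convergence to diffusion waves of a one-dimensional viscous barotropic flow containing a point mass. They imply that the velocity of the point mass is $O(t^{-3/2})$. We give a short, self-contained proof of the same estimates under weaker assumptions: the initial data need only be small in $H^1\times H^2$ and in the supremum norm with weight $(|x|+1)^{3/2}$. The proof uses one energy inequality, one contour of integration and one convolution lemma. It requires neither known estimates of Green's function nor sharp decay rates for derivatives of the solution.
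\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Our starting point is a theorem of Koike~\cite[Theorem~1.2]{K21}.\footnote{Statements in~\cite{K21} are numbered as in the arXiv version.} A point mass is immersed in a viscous barotropic gas that fills the line, and the state of rest is slightly perturbed. The theorem says that the perturbation separates into two Burgers diffusion waves travelling at the speed of sound, and it bounds the error at every point. For each characteristic component, the error is $O(t^{-3/4})$ near its own characteristic, $O(t^{-1})$ near the opposite one, and $O(t^{-3/2})$ at the point mass. The velocity of the point mass is therefore $O(t^{-3/2})$, whereas in a viscous Burgers fluid it generally decays like $t^{-1/2}$~\cite{VZ03}.

The proof in~\cite{K21} is long. It starts from a global $H^4$ estimate. It then takes from the memoir of Liu and Zeng~\cite{LZ97} the pointwise bounds for the fundamental solution and six convolution lemmas, and it adds bounds for the transmitted and reflected waves. Finally, it estimates the solution together with its first derivatives and the second derivative of the velocity.

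In this paper we prove the theorem without citing any of these results. Three observations make the argument short.

First, let $\zeta$ be the Laplace variable, in units where the sound speed and the viscosity equal one. The linearized problem, point mass included, is solved by rational functions of $z=\sqrt{1+\zeta}$ multiplied by $e^{-(z-1/z)d}$, where $d$ is the distance travelled. Integration along one vertical line in the $z$-plane bounds the direct, transmitted and reflected waves and compares them with the heat kernel.

Second, the nonlinear part of the viscous stress and the main error in the heat kernel approximation can be put in the same form. Each is a kernel acting on the time derivative of a quadratically small function of the volume perturbation. One integration by parts in time controls both, provided that the velocity gradient is $O(t^{-1/2})$. This weak rate follows from a single energy inequality.

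Third, what remains is a pair of heat equations on the whole line. The cancellation between waves of different speeds is carried out on these equations. There it produces no boundary terms, and every derivative can be placed on an explicit function.

The rest of this section contains the formulation of the problem, the main theorem and a discussion of earlier work. Section~\ref{sec:energy} gives the energy inequality, and Section~\ref{sec:pointwise} proves the theorem. Two calculus lemmas are proved in the appendices.

\subsection{Motion of a Point Mass in a Viscous Compressible Fluid}
We use the Lagrangian mass coordinate $x\in\R_*\coloneqq\R\setminus\{0\}$, in which the point mass stays at the origin. Let $1+\tau$ be the specific volume and $u$ the velocity of the fluid. Let $m>0$ be the mass and $V$ the velocity of the point mass. The equations are
\begin{equation}\label{eq:system}
\begin{dcases}
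\tau_t=u_x,\quad u_t=\sigma_x, & x\in\R_*,\ t>0,\\
u(\pm0,t)=V(t),\quad mV'(t)=\jump{\sigma}(t), & t>0,\\
(\tau,u,V)|_{t=0}=(\tau_0,u_0,V_0),
\end{dcases}
\end{equation}
where
\[
\sigma\coloneqq p(1)-p(1+\tau)+\frac{\nu u_x}{1+\tau},\qquad \jump{\sigma}(t)\coloneqq\sigma(+0,t)-\sigma(-0,t).
\]
The viscosity $\nu$ is a positive constant. The pressure $p$ is smooth, with $p'(1)<0$ and $p''(1)\ne0$. By a \emph{solution} on $[0,t_0)$, where $0<t_0\le\infty$, we mean a triple satisfying~\eqref{eq:system} with
\begin{equation}\label{eq:class}
\tau\in C^1([0,t_0);H^1(\R_*)),\qquad u\in C^1([0,t_0);H^2(\R_*)),\qquad \inf_x\tau(x,t)>-1.
\end{equation}

Put $c=\sqrt{-p'(1)}$, $\lambda_1=c$, $\lambda_2=-c$ and $\kappa=p''(1)/(2c^2)$. Throughout the paper, $i\in\{1,2\}$ and $j=3-i$. The characteristic components are
\[
u_i\coloneqq\frac{\kappa}{2}(u-\lambda_i\tau),\qquad u_{0i}\coloneqq u_i|_{t=0}.
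\]

\subsection{Main Theorem}
Let $m_V=\kappa mV_0/2$ and $M_i=\int_\R u_{0i}\,dx+m_V$. The $i$-th diffusion wave is
\begin{equation}\label{eq:theta}
\theta_i(x,t)\coloneqq-\nu\,\partial_x\log\left[1+\frac{e^{M_i/\nu}-1}{\sqrt\pi}\int_{\frac{x-\lambda_i(t+1)}{\sqrt{2\nu(t+1)}}}^{\infty}e^{-y^2}\,dy\right].
\end{equation}
It is the self-similar solution of mass $M_i$, starting at time $-1$, of
\begin{equation}\label{eq:burgers}
\partial_t\theta_i+\lambda_i\partial_x\theta_i+\partial_x(\theta_i^2/2)=\frac\nu2\,\partial_x^2\theta_i .
\end{equation}
As in~\cite{K21}, set $v_i\coloneqq u_i-\theta_i$ and
\[
\Psi_i(x,t)\coloneqq\left[(x-\lambda_i(t+1))^2+(t+1)\right]^{-3/4}+\left[|x-\lambda_j(t+1)|^3+(t+1)^2\right]^{-1/2}.
\]
The norms of $L^2(\R_*)$, $H^n(\R_*)$ and $L^\infty(\R_*)$ are denoted by $\|\cdot\|$, $\|\cdot\|_n$ and $|\cdot|_\infty$.

\begin{theorem}\label{thm:main}
There exist $\delta_0,C>0$, depending only on $p$, $\nu$ and $m$, such that every solution of~\eqref{eq:system} on $[0,t_0)$ with
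\[
\delta\coloneqq\|\tau_0\|_1+\|u_0\|_2+\sup_{x\in\R_*}(|x|+1)^{3/2}\bigl(|\tau_0(x)|+|u_0(x)|\bigr)\le\delta_0
\]
satisfies
\[
|v_i(x,t)|\le C\delta\,\Psi_i(x,t)\qquad(x\in\R_*,\ 0\le t<t_0,\ i=1,2).
\]
\end{theorem}

\begin{corollary}
Under the same assumptions, $|V(t)|\le C\delta(t+1)^{-3/2}$.
\end{corollary}

\begin{proof}
We have $\kappa V=(u_1+u_2)(\pm0,t)$ and $|\theta_i(0,t)|+\delta\Psi_i(0,t)\le C\delta(t+1)^{-3/2}$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains~\cite[Theorem~1.2]{K21}. That theorem concerns $m=1$ and global $H^4$ solutions, which satisfy~\eqref{eq:class}. Its smallness parameter dominates ours up to a constant. It also involves the $H^4$ norms of the data and the decay of their antiderivatives, which we do not need.
\end{remark}

\begin{remark}
The existence of global solutions for small compatible $H^4$ data is a separate result~\cite[Theorem~1.1]{K21}, and we do not reprove it. Our argument applies to any solution on any time interval. It uses neither that result nor the uniform bounds that come with it.
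\end{remark}

The proof runs as follows. Proposition~\ref{prop:energy} bounds $u_x$ in terms of $\tau$, and Proposition~\ref{prop:IE} gives an integral equation for $u_i$. Lemma~\ref{lem:reduction} shows that $v_i$ is close to the solution $w_i$ of a heat equation on $\R$. Lemma~\ref{lem:w} estimates $w_i$, and a continuity argument finishes the proof.

\subsection{Relation to Other Works}
The estimate in Theorem~\ref{thm:main} is due to Koike~\cite{K21}. Its counterpart for the Cauchy problem is due to Liu and Zeng~\cite{LZ97}, after work of Kawashima~\cite{Ka87} and Zeng~\cite{Z94}. Koike later refined the estimate~\cite{K20} and extended it to several particles~\cite{Ksev}. For the Cauchy problem, higher-order expansions are given in~\cite{K23,LWSX26}, and rough data are treated in~\cite{LY22}. These later works also rest on detailed estimates of Green's function, and we know of no simplification of the proof in~\cite{K21}.

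Several of our ingredients are borrowed. From~\cite{K21}, which builds on~\cite{DW18}, we take the solution of the interface problem by the Laplace transform and the observation that reflected waves decay faster than transmitted ones. Analyticity in the Laplace variable is exploited in~\cite{Ksev}. Parabolic contours depending on the ratio of distance to time are familiar from the method of Zumbrun and Howard~\cite{ZH98}. The comparison with a uniformly parabolic system goes back to~\cite{Ka87,Z94,LZ97}. The cancellation in Lemma~\ref{lem:w}, including its time scale $\sqrt t$, is the mechanism of~\cite[Lemma~3.4]{LZ97}. We apply it to a combination similar to the source of the higher-order waves in~\cite{K23}. Writing the viscous stress as the time derivative of a logarithm is classical~\cite{Kanel68}, as are time-weighted energy estimates.

What this paper adds is the explicit contour computation of Appendix~\ref{app:kernel} and the reduction to heat equations in Lemmas~\ref{lem:dt} and~\ref{lem:reduction}. These allow the whole argument to close with one convolution lemma and without sharp derivative estimates.

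\section{An Energy Estimate}\label{sec:energy}

\subsection{Notations}
We replace
\[
(x,t,u,V,\sigma,u_i,\theta_i,m)\quad\text{by}\quad\Bigl(\frac{cx}{\nu},\frac{c^2t}{\nu},\frac uc,\frac Vc,\frac{\sigma}{c^2},\frac{u_i}{c},\frac{\theta_i}{c},\frac{cm}{\nu}\Bigr),
\]
and thereby assume that $c=\nu=1$. The number $\kappa$ is unchanged, while $\delta$ and $\Psi_i$ change by bounded factors. The time shift in~\eqref{eq:theta} becomes another positive constant. This does not matter, since we use only the mass of $\theta_i$, its equation and the bounds~\eqref{eq:thetabounds} below.

Now $\lambda_1=1$, $\lambda_2=-1$, $\kappa\tau=u_2-u_1$, and
\begin{equation}\label{eq:N}
\sigma=\tau+f(\tau)+\frac{u_x}{1+\tau}=\tau+u_x+N,\qquad N\coloneqq f(\tau)+\partial_tg(\tau).
\end{equation}
Here $f(\tau)=-\kappa\tau^2+O(|\tau|^3)$ is smooth and $g(\tau)=\log(1+\tau)-\tau$.

The letter $C$ denotes constants depending only on $p$, $\nu$ and $m$. For times $0\le s\le t$ we always write
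\[
T=t+1,\qquad S=s+1,\qquad r=t-s,\qquad\text{so that}\quad r+S=T.
\]
We may assume $\delta\le1$. Note that $|V_0|=|u_0(\pm0)|\le C\delta$.

\subsection{Decay of the Velocity Gradient}

\begin{proposition}\label{prop:energy}
There exists $\eta_0>0$ such that if a solution satisfies $|\tau(t)|_\infty+|u_x(t)|_\infty\le\eta_0T^{-1/2}$ on an interval $[0,t_*]$, then
\[
|u_x(t)|_\infty\le C|\tau(t)|_\infty+C\delta T^{-1/2}\qquad(0\le t\le t_*).
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:class}, $\sigma$ is $C^1$ in time with values in $H^1(\R_*)$. Hence $u_{tt}\in L^2$ and $V''$ exist and are continuous in time. Let $\langle a,b\rangle=\int ab\,dx+m\,a(0)b(0)$, where the values of $u,u_t,u_{tt}$ at $x=0$ are $V,V',V''$. For $\varphi\in H^1(\R)$, the equations give
\[
\langle u_t,\varphi\rangle=-\int\sigma\varphi_x\,dx,\qquad
\langle u_{tt},\varphi\rangle=-\int(u_x+u_{xt}+N_t)\varphi_x\,dx .
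\]
Define
\[
E_0=\frac12\langle u,u\rangle+\int\!\!\int_0^{\tau}(y+f(y))\,dy\,dx,\qquad E_1=\langle u_t,u_t\rangle+\|u_x\|^2.
\]
For small $\eta_0$, the inner integral in $E_0$ lies between $0$ and $\tau^2$. Take $\varphi=u$ in the first identity, and $\varphi=u_t$ and $\varphi=u$ in the second. This yields
\begin{align*}
E_0'&=-\int\frac{u_x^2}{1+\tau}\,dx\le-\frac12\|u_x\|^2,\\
E_1'&=-2\int(u_{xt}+N_t)u_{xt}\,dx\le-\|u_{xt}\|^2+\|N_t\|^2,\\
\langle u,u_t\rangle'&\ge E_1-3\|u_x\|^2-\frac12\|u_{xt}\|^2-\frac12\|N_t\|^2 .
\end{align*}
Moreover, $N_t=f'(\tau)u_x+g''(\tau)u_x^2+g'(\tau)u_{xt}$, so $T\|N_t\|^2\le C\eta_0^2(\|u_x\|^2+\|u_{xt}\|^2)$. For small $\eta_0$, the functional $E=8E_0+TE_1-\langle u,u_t\rangle$ therefore satisfies
\[
E'\le-\|u_x\|^2-\frac12\|u_{xt}\|^2+\frac32T\|N_t\|^2\le0 .
\]
We have $E\ge TE_1/2$ because $|\langle u,u_t\rangle|\le E_0+E_1/2$. We have $E(0)\le C\delta^2$ because $\|\sigma(\cdot,0)\|_1\le C\delta$. Thus $\|u_x\|+\|\sigma_x\|\le C\delta T^{-1/2}$.

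On any interval of length one in $\R_*$, we have $\sup|\sigma|\le\int(|\sigma|+|\sigma_x|)\,dx$. Hence $|\sigma|_\infty\le C|\tau|_\infty+C\|u_x\|+\|\sigma_x\|$. The claim follows from $u_x=(1+\tau)(\sigma-\tau-f(\tau))$.
\end{proof}

\section{Pointwise Estimates of Solutions}\label{sec:pointwise}

\subsection{Preliminaries}

\subsubsection{Weights}
Let
\begin{gather*}
\phi(\xi,t)=\min\{T^{-1/2},\,T^{1/4}|\xi|^{-3/2}\},\qquad \phi_i(x,t)=\phi(x-\lambda_it,t),\qquad\Phi=\phi_1+\phi_2,\\
\psi_i=T^{-1/4}\phi_i,\qquad \omega(x,t)=\min\bigl\{T^{-1},\,\bigl||x|-t\bigr|^{-3/2}\bigr\}.
\end{gather*}
The integral of $\phi(\cdot,t)$ does not depend on $t$, and $\Phi$ is even in $x$. Since $\Psi_i$ is comparable to $\psi_i+\omega$, we take $\Psi_i=\psi_i+\omega$ from now on. We shall use
\begin{equation}\label{eq:weights}
\Phi\le2T^{-1/2},\qquad \tfrac12T^{-1/2}\Phi\le\omega\le T^{-1/4}\Phi,\qquad\phi_1\phi_2\le CT^{-1}\Phi .
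\end{equation}
The last inequality holds because one of $|x-t|$ and $|x+t|$ is at least $t$. The function $\omega^{-2/3}$ is at least $1$ and is $1$-Lipschitz in $t$, so
\begin{equation}\label{eq:slow}
\omega(x,s)\le(1+r)^{3/2}\omega(x,t).
\end{equation}
Formula~\eqref{eq:theta} and $|M_i|\le C\delta$ give
\begin{equation}\label{eq:thetabounds}
|\partial_x^n\theta_i|\le C\delta T^{-n/2}\phi_i\quad(n=0,1,2),\qquad|\partial_t\theta_i|\le C\delta T^{-1/2}\phi_i .
\end{equation}

\subsubsection{Heat Kernels}
Fix $\epsilon=1/(3m+3)$ and put
\begin{align*}
H(d,t)&=(2\pi t)^{-1/2}e^{-(d-t)^2/(2t)}, & H_i(x,t)&=H(\lambda_ix,t),\\
\Gamma(\xi,t)&=t^{-1/2}e^{-\epsilon^2\xi^2/(8t)}, & \Gamma_i(x,t)&=\Gamma(x-\lambda_it,t).
\end{align*}
Then $H_i$ is the fundamental solution of $L_i\coloneqq\partial_t+\lambda_i\partial_x-\frac12\partial_x^2$. Let $\one_i$ be the indicator function of $\{\lambda_ix>0\}$. Since $|x-\lambda_it|\ge t$ on the support of $\one_j$,
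\begin{equation}\label{eq:heat}
H_i+t^{1/2}|\partial_xH_i|\le C\Gamma_i,\qquad \one_j\bigl(H_i+t^{1/2}|\partial_xH_i|\bigr)\le Ce^{-t/8}\Gamma_i .
\end{equation}
For $t\ge1$ we have $\Gamma_i\le C\phi_i$, and the mean value theorem gives
\begin{equation}\label{eq:mvt}
|H_i(x-y,t)-H_i(x,t)|\le C|y|T^{-1/2}\phi_i(x,t)\qquad(|y|\le\sqrt T,\ t\ge1).
\end{equation}

Convolution in space is denoted by $*$. For fixed $t$ and a function $F\ge0$ of $s\in(0,t)$, let
\[
I_i[F]\coloneqq\int_0^tF(s)\,\Gamma_i(r)*\Phi(s)\,ds .
\]
Only two functions $F$ are needed:
\[
F_0=(rS)^{-3/4}+\frac{(rS)^{-1/2}}{1+r},\qquad F_1=(rS)^{-1/2}\frac{\sqrt T}{s+\sqrt T}.
\]
The next lemma is proved in Appendix~\ref{app:conv}.

\begin{lemma}\label{lem:conv}
{\rm(i)} $\Gamma(r)*\phi(s)\le C\phi(r+s)$ for $r>0$ and $s\ge0$.

{\rm(ii)} $I_i[F_0]\le C\omega$ and $I_i[F_1]\le C\Psi_i$.
\end{lemma}

\subsubsection{Kernels of the Linearized Problem}
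Let $\zeta$ be the Laplace variable and set
\[
z=\sqrt{1+\zeta},\qquad k=\frac\zeta z=z-\frac1z .
\]
On the half-plane $\Omega=\{\Re z\ge1-\epsilon\}$ we have
\begin{equation}\label{eq:Rek}
\Re k\ge\Re z-\frac1{\Re z}\ge-3\epsilon,\qquad\text{hence}\qquad \Re(2+mk)\ge1,\quad\Re(2+k)\ge1 .
\end{equation}
A \emph{symbol} is a real rational function $\mu(z)$ that is bounded on $\Omega$. Examples are $1/z$, $\zeta/z^2$, $mk/(2+mk)$ and $z/(2+mk)$. For $d>0$, let $G_\mu(d,t)$ be the inverse Laplace transform of $\mu e^{-kd}$.

We say that a function $R(d,t)$ of $d,t>0$ is of \emph{first order} if it obeys the same bounds as the first derivative of a heat kernel:
\begin{equation}\label{eq:first}
|R|\le Ct^{-1/2}\,\Gamma(d-t,t),\qquad|\partial_tR|\le C(t^{-1}+t^{-3/2})\,\Gamma(d-t,t).
\end{equation}
The next lemma is proved in Appendix~\ref{app:kernel}.

\begin{lemma}\label{lem:kernel}
Let $\mu$ be a symbol. Then, with constants that may depend on $\mu$:

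{\rm(i)} $G_\mu-\mu(1)H$ is of first order.

{\rm(ii)} $|G_{\mu/z}|\le C\Gamma(d-t,t)$ for all $t>0$, and $|G_{\mu/z^2}|\le Ce^{-d^2/C}$ for $t\le1$.

{\rm(iii)} There is a function $B(d,t)$ such that $\partial_tB=-\partial_dH$ and $B-H$ is of first order.
\end{lemma}

The distance $d$ will be $|x-y|$ or $|x|+|y|$. In both cases
\[
\Gamma(d-t,t)\le\cG(x,y,t)\coloneqq\sum_{l=1}^2\bigl(\Gamma_l(x-y,t)+\Gamma_l(x+y,t)\bigr).
\]
A kernel $K(x,y,t)$ is said to be of first order if it satisfies~\eqref{eq:first} with $\cG$ in place of $\Gamma(d-t,t)$. We write $K(t)\varphi=\int K(x,y,t)\varphi(y)\,dy$. The evenness of $\Phi$ and Lemma~\ref{lem:conv} give
\begin{equation}\label{eq:G}
\cG(t)\Phi(0)\le C\Phi(t),\qquad\int_0^tF_0\,\cG(r)\Phi(s)\,ds=2I_1[F_0]+2I_2[F_0]\le C\omega .
\end{equation}

\subsection{Derivation of an Integral Equation}
Let $\bar u_{0i}\coloneqq u_{0i}+m_V\one_{(0,1)}$, where $\one_{(0,1)}$ is the indicator function of $(0,1)$. The integral of $\bar u_{0i}$ is $M_i$.

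\begin{proposition}\label{prop:IE}
There are first-order kernels $K_i$ and $R_i$, related by
\begin{equation}\label{eq:KR}
K_i(x,y,t)=(\one_i\partial_xH_i)(x-y,t)+\partial_tR_i(x,y,t),
\end{equation}
such that every solution satisfies
\begin{equation}\label{eq:IE}
u_i(t)=U_i(t)+\frac\kappa2\int_0^t\bigl\{\lambda_ie^{-r}N(s)+K_i(r)N(s)\bigr\}\,ds .
\end{equation}
The function $U_i$ depends only on the initial data, and
\begin{equation}\label{eq:U}
|U_i(t)-H_i(t)*\bar u_{0i}|\le C\delta\,\omega .
\end{equation}
\end{proposition}

\begin{proof}
Fix $t_*<t_0$. Extend $\tau,u,V,\sigma,N$ by zero for $t>t_*$, and denote their Laplace transforms at $\zeta>0$ by hats. The truncation adds $-e^{-\zeta t_*}(\tau,u,V)(t_*)$ to the initial data in the linear formulas below. After inversion, the contribution of this term is delayed by $t_*$ and vanishes for $t<t_*$, so we omit it.

By~\eqref{eq:system} and~\eqref{eq:N},
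\[
\hat\tau=\frac{\hat\sigma+\tau_0-\hat N}{z^2},\qquad
\hat u_x=\frac kz\hat\sigma-\frac{\tau_0+\zeta\hat N}{z^2},\qquad
\hat\sigma_x=\zeta\hat u-u_0,\qquad
\jump{\hat\sigma}=m(\zeta\hat V-V_0).
\]
Hence $Z_i\coloneqq\hat u-\lambda_i\hat\sigma/z$ satisfies
\[
(k+\lambda_i\partial_x)Z_i=b_i\coloneqq\frac{u_0}{z}-\lambda_i\frac{\tau_0+\zeta\hat N}{z^2}\quad\text{on }\R_*,\qquad
\lambda_i\jump{Z_i}=J\coloneqq\frac{mV_0}{z}-mk\hat V .
\]
The only bounded solution is $Z_i=e_i*b_i+Je_i$, where $e_i(x)=\one_i(x)e^{-k|x|}$. Put $\Sigma=\sum_l(e_l*b_l)(0)$. Then $2\hat V=(Z_1+Z_2)(+0)=\Sigma+J$, which gives
\[
J=J_0-\frac{mk}{2+mk}\,\Sigma,\qquad J_0\coloneqq\frac{2mV_0}{z(2+mk)} .
\]
Since $\lambda_i\hat\sigma/z=(Z_j-Z_i)/2$, we obtain
\begin{equation}\label{eq:laplace}
\frac2\kappa\hat u_i=\lambda_i\frac{\hat N-\tau_0}{z^2}+e_i*b_i+J_0e_i+\left\{\frac{z-1}{2z}(Z_j-Z_i)-\frac{mk}{2+mk}\,\Sigma\,e_i\right\}.
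\end{equation}
The expression in braces is a finite sum of terms
\[
\mu(z)\int_\Lambda e^{-kd}\,b_l(y)\,dy\qquad\text{and}\qquad\mu(z)J_0e_l(x).
\]
In each term, $\mu$ is a symbol with $\mu(1)=0$, the distance $d$ is $|x-y|$ or $|x|+|y|$, and $\Lambda=\Lambda(x)$ is a half-line or empty. We invert~\eqref{eq:laplace} term by term. The bounds in Lemma~\ref{lem:kernel} justify exchanging the integrals.

\emph{Terms containing $\hat N$.} The term $\lambda_i\hat N/z^2$ gives the first term under the integral in~\eqref{eq:IE}. The other terms have the kernel $K_i=\partial_t\tilde K_i$, where
\[
\tilde K_i(x,y,t)=-\lambda_i\one_i(x-y)\,G_{1/z^2}(|x-y|,t)+\sum\pm\one_\Lambda(y)\,G_{\mu/z^2}(d,t)
\]
and $\mu(1)=0$ in each term of the sum. Differentiation in $t$ multiplies each symbol here by $\zeta$, and the product is a symbol vanishing at $z=1$. So $K_i$ is of first order by Lemma~\ref{lem:kernel}(i). By parts (i) and (iii) of that lemma,
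\[
R_i\coloneqq\tilde K_i+\lambda_i\one_i(x-y)B(|x-y|,t)
\]
is of first order and satisfies~\eqref{eq:KR}.

\emph{Terms containing the data.} These define $2U_i/\kappa$. The symbols acting on $\tau_0$ and $u_0$ have the form $\mu/z$, and those acting on $V_0$ have the form $\mu/z^2$. For $t\le1$, Lemma~\ref{lem:kernel}(ii) and~\eqref{eq:G} therefore bound $U_i$ by $C\delta\Phi\le C\delta\omega$. The same bound holds for $H_i*\bar u_{0i}$.

For $t\ge1$, replace each $G_\mu$ by $\mu(1)H$. By Lemma~\ref{lem:kernel}(i), the error is at most
\[
C\delta t^{-1/2}\bigl(\cG(t)\Phi(0)+\cG(x,0,t)\bigr)\le C\delta T^{-1/2}\Phi\le C\delta\omega .
\]
What remains of $U_i$ is
\[
(\one_iH_i)*u_{0i}+m_V\one_iH_i-\frac\kappa2\lambda_ie^{-t}\tau_0 .
\]
We remove the factors $\one_i$ by~\eqref{eq:heat}, replace $m_VH_i$ with $m_VH_i*\one_{(0,1)}$ by~\eqref{eq:mvt}, and discard the last term by~\eqref{eq:slow}. Each step costs at most $C\delta\omega$, and~\eqref{eq:U} follows.
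\end{proof}

\subsection{Proof of the Pointwise Estimates of Solutions}
By~\eqref{eq:class}, the function
\[
X(t)\coloneqq T^{3/4}\bigl(|v_1(t)|_\infty+|v_2(t)|_\infty\bigr)+T^{1/2}|u_x(t)|_\infty
\]
is continuous, and $X(0)\le C\delta$. Let $\eta\in(0,1]$ be a small constant, to be fixed at the end, and let $t_*<t_0$. In Lemmas~\ref{lem:finite}--\ref{lem:w} we work on $[0,t_*]$ and assume
\begin{equation}\label{eq:boot}
\delta\le\eta,\qquad X(t)\le\eta\quad(0\le t\le t_*).
\end{equation}
The constants $C$ depend on neither $\eta$ nor $t_*$. Define
\[
A\coloneqq\delta+\max_{i}\ \sup_{x\in\R_*,\ 0\le t\le t_*}\frac{|v_i(x,t)|}{\Psi_i(x,t)} .
\]
Our aim is the inequality $A\le C(\delta+\eta A)$.

\begin{lemma}\label{lem:finite}
$A$ is finite.
\end{lemma}

\begin{proof}
In this proof $C_*$ may depend on $t_*$. On $[0,t_*]$, the weights $\Phi$, $\omega$ and $\Psi_i$ are comparable to $\Phi(x,0)$. For $\alpha>0$, consider the bounded function
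\[
Y(t)=\sup_x\frac{|u_1(x,t)|+|u_2(x,t)|}{\Phi(x,0)+\alpha}.
\]
We have $|N|\le C|\tau|$ by~\eqref{eq:boot}, and $\cG(r)(\Phi(0)+\alpha)\le C_*(\Phi(0)+\alpha)$ by~\eqref{eq:G}. Proposition~\ref{prop:IE} thus gives $Y(t)\le C_*+C_*\int_0^tr^{-1/2}Y(s)\,ds$. Iterating once and applying Gronwall's inequality bounds $Y$ independently of $\alpha$. Now let $\alpha\to0$.
\end{proof}

From~\eqref{eq:weights}, \eqref{eq:thetabounds} and~\eqref{eq:boot} we get
\begin{equation}\label{eq:basic}
\begin{gathered}
|v_i|\le C\min\{\eta T^{-3/4},AT^{-1/4}\Phi\},\qquad|\tau|\le C\min\{\eta T^{-1/2},A\Phi\},\\
|f(\tau)|+|N|\le C|\tau|\bigl(|\tau|+|u_x|\bigr)\le C\eta AT^{-1/2}\Phi .
\end{gathered}
\end{equation}
The following lemma handles both the viscous nonlinearity and the last term of~\eqref{eq:KR}.

\begin{lemma}\label{lem:dt}
If $K$ is a first-order kernel and $q$ is $f$ or $g$, then
\[
\left|\int_0^tK(r)\,\partial_sq(\tau(s))\,ds\right|\le C\eta A\,\omega .
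\]
\end{lemma}

\begin{proof}
Write $q(\tau)=q_1+q_2$ with $q_1=q((\theta_2-\theta_1)/\kappa)$. Since $q(0)=q'(0)=0$ and $\tau_t=u_x$, it follows from~\eqref{eq:thetabounds} and~\eqref{eq:basic} that, at time $s$,
\begin{align*}
|q_1|&\le C\eta AS^{-1/2}\Phi, & |\partial_sq_1|&\le C\eta AS^{-1}\Phi,\\
|q_2|&\le C\eta AS^{-3/4}\Phi, & |\partial_sq_2|&\le C\eta AS^{-1/2}\Phi .
\end{align*}
Fix $t$, and put $\beta_1(r)=r/T$ and $\beta_2(r)=r/(1+r)$. For $n=1,2$, integration by parts gives
\[
\int_0^tK\,\partial_sq_n\,ds=\int_0^t\bigl\{(1-\beta_n)K\,\partial_sq_n+\partial_r(\beta_nK)\,q_n\bigr\}\,ds-\frac tTK(t)q_n(0).
\]
By~\eqref{eq:G}, the last term is at most $C\eta AT^{-1/2}\Phi\le C\eta A\omega$ in absolute value. We have $1-\beta_1=S/T$ and $|K|+r|\partial_rK|\le C(1+r^{-1/2})\cG$. So the integrand on the right is bounded by $C\eta A\,\cG(r)\Phi(s)$ times
\begin{align*}
\frac{r^{-1/2}}{T}+\frac{1+r^{-1/2}}{T}\,S^{-1/2}&\le CF_0&&(n=1),\\
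\frac{(rS)^{-1/2}}{1+r}+\frac{1+r^{-1/2}}{1+r}\,S^{-3/4}&\le CF_0&&(n=2).
\end{align*}
In the first line we used $r,S\le T$. The lemma now follows from~\eqref{eq:G}.
\end{proof}

Define a bounded function $w_i$ on $\R\times[0,t_*]$ by
\begin{equation}\label{eq:defw}
\theta_i(t)+w_i(t)=H_i(t)*\bar u_{0i}+\frac\kappa2\int_0^t\partial_xH_i(r)*f(\tau(s))\,ds .
\end{equation}

\begin{lemma}\label{lem:reduction}
$|v_i-w_i|\le C(\delta+\eta A)\,\omega$.
\end{lemma}

\begin{proof}
Subtract~\eqref{eq:defw} from~\eqref{eq:IE} and use~\eqref{eq:KR}. In view of~\eqref{eq:U}, it suffices to bound by $C\eta A\omega$ each of
\[
\int_0^te^{-r}N\,ds,\quad\int_0^t(\one_j\partial_xH_i)(r)*f(\tau)\,ds,\quad\int_0^tK_i(r)\,\partial_sg(\tau)\,ds,\quad\int_0^t\partial_rR_i(r)f(\tau)\,ds .
\]
For the first integral, use $|N|\le C\eta A\omega$ and~\eqref{eq:slow}. For the second, use~\eqref{eq:heat}, \eqref{eq:basic} and~\eqref{eq:G}, noting that $e^{-r/8}(rS)^{-1/2}\le CF_0$. The third is covered by Lemma~\ref{lem:dt}.

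In the fourth integral, $|\partial_rR_i|\le Cr^{-1/2}\cG$ by~\eqref{eq:KR}. This is enough for $t\le1$, because then $(rS)^{-1/2}\le2F_0$. Let $t\ge1$. For $y\ne\pm x$ we have $R_i(x,y,r)\to0$ as $r\to0$, so the integral equals
\[
R_i(t)f(\tau_0)+\int_0^tR_i(r)\,\partial_sf(\tau)\,ds .
\]
The first term is bounded by $C\eta AT^{-1/2}\Phi\le C\eta A\omega$, and Lemma~\ref{lem:dt} applies to the second.
\end{proof}

The point mass plays no further role.

\begin{lemma}\label{lem:w}
$|w_i|\le C(\delta+\eta A)\,\Psi_i$.
\end{lemma}

\begin{proof}
Let $w_{0i}=\bar u_{0i}-\theta_i(\cdot,0)$. By~\eqref{eq:defw} and Duhamel's formula for~\eqref{eq:burgers},
\begin{equation}\label{eq:w}
w_i(t)=H_i(t)*w_{0i}+\int_0^t\partial_xH_i(r)*\tfrac12\bigl(\kappa f(\tau)+\theta_i^2\bigr)(s)\,ds .
\end{equation}
Since $\kappa f(\tau)=-(u_1-u_2)^2+O(|\tau|^3)$, we can write
\[
\tfrac12\bigl(\kappa f(\tau)+\theta_i^2\bigr)=-\theta_iv_i-h+\rho,\qquad h\coloneqq\theta_jW,\qquad W\coloneqq\tfrac12\theta_j+w_j,
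\]
where
\[
|\rho|\le C\bigl(|\theta_j||v_j-w_j|+|\theta_1u_2|+|\theta_2v_1|+v_1^2+v_2^2+|\tau|^3\bigr)\le C\eta AS^{-1}\Phi
\]
at time $s$. For the first three terms we used Lemma~\ref{lem:reduction}, the bounds $|u_l|+|v_l|\le CA(\phi_l+\omega)$ and $\omega\le S^{-1}$, and~\eqref{eq:weights}. For the others we used~\eqref{eq:basic}. We now estimate the four resulting contributions to~\eqref{eq:w}.

\emph{The initial data.} We have $|w_{0i}|\le C\delta\phi(\cdot,0)$ and $\int w_{0i}\,dy=0$. For $t\le1$, Lemma~\ref{lem:conv}(i) gives $|H_i*w_{0i}|\le C\delta\psi_i$. Let $t\ge1$. On $|y|>\sqrt T$ we have $|w_{0i}|\le C\delta T^{-1/4}\phi(y,t)$. By the same lemma, this region contributes at most $C\delta T^{-1/4}\phi(x-\lambda_it,2t)\le C\delta\psi_i$. By~\eqref{eq:mvt} and the vanishing of the total integral, the region $|y|\le\sqrt T$ contributes at most
\[
C\phi_i\left(T^{-1/2}\int_{|y|\le\sqrt T}|y\,w_{0i}|\,dy+\int_{|y|>\sqrt T}|w_{0i}|\,dy\right)\le C\delta T^{-1/4}\phi_i=C\delta\psi_i .
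\]

\emph{The term $\theta_iv_i$.} It is bounded by $C\eta AS^{-3/4}\phi_i$. By Lemma~\ref{lem:conv}(i), it contributes at most
\[
C\eta A\,\phi_i(x,t)\int_0^tr^{-1/2}S^{-3/4}\,ds\le C\eta A\psi_i .
\]

\emph{The term $\rho$.} Since $s+\sqrt T\le2\sqrt{ST}$, we have $r^{-1/2}S^{-1}\le2F_1$. So $\rho$ contributes at most $C\eta AI_i[F_1]\le C\eta A\Psi_i$.

\emph{The term $h$.} In the sense of distributions on $\R\times(0,t_*)$,
\[
L_jW=\partial_xQ,\qquad Q\coloneqq\tfrac\kappa2f(\tau)+\tfrac14\theta_j^2 .
\]
Since $\theta_j$ is smooth, the product rule and~\eqref{eq:burgers} give $L_jh=\partial_xh_1+h_0$ with
\[
h_1=\theta_jQ-\theta_{jx}W,\qquad h_0=-\theta_{jx}Q+(\theta_{jxx}-\theta_j\theta_{jx})W .
\]
No derivative of $W$ occurs in $h_1$ or $h_0$. By~\eqref{eq:basic} and Lemma~\ref{lem:reduction}, $|W|\le CAS^{-1/2}$ and $|Q|\le CAS^{-1}$. Hence
\[
|h|\le C\eta AS^{-1/2}\Phi,\qquad|h_1|\le C\eta AS^{-1}\Phi,\qquad|h_0|\le C\eta AS^{-3/2}\Phi .
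\]
Fix $t$ and put $\chi(s)=s/(s+\sqrt T)$. By the definition of $F_1$, the part $(1-\chi)h$ contributes at most $C\eta AI_i[F_1]$. For the part $\chi h$, the identity $L_i-L_j=2\lambda_i\partial_x$ gives
\[
L_i(\chi h)=\partial_x(2\lambda_i\chi h+\chi h_1)+\chi'h+\chi h_0 .
\]
The functions $h,h_0,h_1$ are bounded and $\chi(0)=0$. By the uniqueness of bounded solutions of the heat equation, Duhamel's formula applies:
\[
2\lambda_i\int_0^t\partial_xH_i(r)*(\chi h)\,ds=\chi(t)h(t)-\int_0^t\bigl\{\partial_xH_i(r)*(\chi h_1)+H_i(r)*(\chi'h+\chi h_0)\bigr\}\,ds .
\]
Here $|h(t)|\le C\eta A\omega$, and $\chi h_1$ is estimated like $\rho$. The last term contributes at most $C\eta AI_i[F_1]$, because
\[
\chi'S^{-1/2}+\chi S^{-3/2}\le\frac{2S^{-1/2}}{s+\sqrt T}\le2F_1 .
\]
Lemma~\ref{lem:conv}(ii) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under~\eqref{eq:boot}, Lemmas~\ref{lem:reduction} and~\ref{lem:w} give $A\le C(\delta+\eta A)$. Fix $\eta$ so small that $C\eta\le1/2$ and that~\eqref{eq:boot} implies the hypothesis of Proposition~\ref{prop:energy}. Since $A$ is finite, $A\le C\delta$. In particular, $|v_i|_\infty\le C\delta T^{-3/4}$ and $|\tau|_\infty\le C\delta T^{-1/2}$. Proposition~\ref{prop:energy} then yields $X\le C_1\delta$ on $[0,t_*]$, with $C_1\ge1$ independent of $t_*$. We take $C_1$ so large that $X(0)\le C_1\delta$ always holds.

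Let $\delta\le\delta_0\coloneqq\eta/(2C_1)$. Then $X(0)\le\eta/2$, and $X\le\eta$ on $[0,t_*]$ implies $X\le\eta/2$ there. As $X$ is continuous, \eqref{eq:boot} holds for every $t_*<t_0$. Hence $A\le C\delta$ for every $t_*<t_0$, which is the assertion.
\end{proof}

\appendix

\section{Proof of the Bounds of $G_\mu$}\label{app:kernel}
We prove Lemma~\ref{lem:kernel}. Put $\zeta^*=k+k^2/2$, and recall that $\zeta=z^2-1$. On $\Omega$,
\begin{equation}\label{eq:zeta}
|\zeta|+|\zeta^*|\le C\bigl(|z-1|+|z-1|^2\bigr),\qquad|\zeta-\zeta^*|=\frac{|z+1|\,|z-1|^3}{2|z|^2}\le C|z-1|^3 .
\end{equation}
For $d,t>0$ and any $a\ge1-\epsilon$,
\begin{equation}\label{eq:contour}
G_\mu=\frac1{2\pi\ii}\int_{\Re z=a}2z\mu\,e^{\zeta t-kd}\,dz,\qquad H=\frac1{2\pi\ii}\int_{\Re z=a}(1+z^{-2})\,e^{\zeta^*t-kd}\,dz .
\end{equation}
The first formula is the Bromwich integral in the variable $z$, with its path moved to $\Re z=a$. This is allowed because the integrand is holomorphic on $\Omega$ and, by~\eqref{eq:Rek}, decays exponentially in $|z|$ between the two paths. The second is the Gaussian integral $H=(2\pi\ii)^{-1}\int_{\ii\R}e^{(k+k^2/2)t-kd}\,dk$, with its path moved to the image of $\Re z=a$, on which $\Re k$ is bounded.

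Define $B$ by inserting the factor $2/(2+k)=k/\zeta^*$ into the integral for $H$. By~\eqref{eq:Rek}, it does not depend on $a$. Clearly $\partial_tB=-\partial_dH$.

Since the integrals do not depend on $a$, we may first differentiate them in $t$ and then choose
\[
a=1+\epsilon\,\frac{d-t}{t}\ge1-\epsilon .
\]
We claim that, for $z=a+\ii y$ with $y\in\R$,
\begin{equation}\label{eq:phase}
\Re(\zeta t-kd)\le-\frac t4|z-1|^2,\qquad\Re(\zeta^*t-kd)\le-\frac t4|z-1|^2 .
\end{equation}
At $y=0$ the two exponents are
\[
-t(a-1)^2\Bigl(1+\frac1a\Bigr)\Bigl(\frac1\epsilon-1\Bigr)\qquad\text{and}\qquad-t(a-1)^2\Bigl(1+\frac1a\Bigr)\Bigl(\frac1\epsilon-\frac{a+1}{2a}\Bigr).
\]
Both are at most $-t(a-1)^2$, because $\epsilon\le1/3$ and $a\ge2/3$. Along the line we have $\Re k\ge k(a)$, $\Re\zeta=\zeta(a)-y^2$, and
\[
\Re\zeta^*-\zeta^*(a)=-y^2\left(\frac12-\frac{2a-1}{2a^2|z|^2}+\frac1{|z|^4}\right)\le-y^2\left(\frac12-\frac1{2|z|^2}+\frac1{|z|^4}\right)\le-\frac7{16}y^2 .
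\]
This proves~\eqref{eq:phase}. Moreover, $t(a-1)^2=\epsilon^2(d-t)^2/t$, so for $n\ge0$
\begin{equation}\label{eq:moment}
\int_\R|z-1|^ne^{-t|z-1|^2/4}\,dy\le C_n\,t^{-n/2}\,\Gamma(d-t,t).
\end{equation}

(i) The integrand of $G_\mu-\mu(1)H$ is
\[
\Delta=\bigl(2z\mu-\mu(1)(1+z^{-2})\bigr)e^{\zeta t-kd}+\mu(1)(1+z^{-2})\bigl(e^{\zeta t-kd}-e^{\zeta^*t-kd}\bigr).
\]
The first coefficient vanishes at $z=1$ and is $O(|z|)$, so it is $O(|z-1|)$ on $\Omega$. By~\eqref{eq:zeta}, \eqref{eq:phase} and the mean value inequality for the exponential,
\[
|\Delta|\le C\bigl(|z-1|+t|z-1|^3\bigr)e^{-t|z-1|^2/4}.
\]
Also, $\partial_t\Delta=\zeta\Delta+\mu(1)(1+z^{-2})(\zeta-\zeta^*)e^{\zeta^*t-kd}$. Both inequalities in~\eqref{eq:first} now follow from~\eqref{eq:zeta} and~\eqref{eq:moment}.

(ii) The first bound follows from~\eqref{eq:moment} with $n=0$. Next, $1/z$ is the Laplace transform of $e^{-t}/\sqrt{\pi t}$. Hence, for $t\le1$,
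\[
|G_{\mu/z^2}(d,t)|\le C\int_0^tr^{-1/2}\,\Gamma(d-s,s)\,ds\le Ce^{-d^2/C}\int_0^t(rs)^{-1/2}\,ds\le Ce^{-d^2/C}.
\]

(iii) The integrand of $B-H$ is that of $H$ multiplied by $-k/(2+k)=O(|z-1|)$. Differentiation in $t$ multiplies it by $\zeta^*$. Apply~\eqref{eq:zeta}, \eqref{eq:phase} and~\eqref{eq:moment}. \qed

\section{Proof of the Convolution Estimates}\label{app:conv}
We prove Lemma~\ref{lem:conv}.

(i) Let $t=r+s$. The integrals of $\Gamma(\cdot,r)$ and $\phi(\cdot,s)$ are constants. Their convolution is therefore at most $C\min\{r^{-1/2},S^{-1/2}\}\le CT^{-1/2}$. Both functions are also at most $CT^{1/4}|\xi|^{-3/2}$. In the convolution evaluated at $\xi$, one of the two arguments has modulus at least $|\xi|/2$. So the convolution is at most $CT^{1/4}|\xi|^{-3/2}$ as well.

(ii) Split $(0,t)$ into $D=\{S\le r\}$, where $r\ge T/2$, and $D'=\{r<S\}$, where $S\ge T/2$. Then
\begin{align*}
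&\text{on }D: & F_0&\le CT^{-3/4}s^{-3/4}, & F_1&\le\frac{Cs^{-1/2}}{s+\sqrt T},\\
&\text{on }D': & F_0&\le CT^{-3/4}r^{-3/4}+\frac{CT^{-1/2}r^{-1/2}}{1+r}, & F_1&\le CT^{-1}r^{-1/2}.
\end{align*}
Let $F$ be $F_0$ or $F_1$, and put $\alpha=\int_DF\,ds$ and $\alpha'=\int_{D'}F\,ds$. In both cases,
\[
F\le Cs^{-3/2}\ \text{ on }D,\qquad F\le Cr^{-3/2}\ \text{ on }D',\qquad\alpha'\le CT^{-1/2}.
\]
Furthermore, $\alpha\le CT^{-1/2}$ for $F_0$, and $\alpha\le CT^{-1/4}$ for $F_1$.

Write $\xi_l=x-\lambda_lt$. Since $x-\lambda_ir-\lambda_js=\xi_i+2\lambda_is=\xi_j-2\lambda_ir$, part (i) gives
\begin{equation}\label{eq:split}
I_i[F]\le C(\alpha+\alpha')\phi_i+C\int_DF\,\phi(\xi_i+2\lambda_is,t)\,ds+C\int_{D'}F\,\phi(\xi_j-2\lambda_ir,t)\,ds .
\end{equation}
Consider the integral over $D$. Where $s\ge|\xi_i|/4$, we have $F\le C|\xi_i|^{-3/2}$, and $\phi$ has bounded integral. Where $s<|\xi_i|/4$, we have $\phi\le CT^{1/4}|\xi_i|^{-3/2}$. Also $\phi\le T^{-1/2}$ everywhere. As $\alpha T^{1/4}\le C$, the integral is at most
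\[
C\min\{\alpha T^{-1/2},\,|\xi_i|^{-3/2}\}.
\]
Thus the first two terms in~\eqref{eq:split} are at most $C\omega$ for $F_0$ and at most $C\psi_i$ for $F_1$. The same argument, with $r$ in place of $s$, bounds the third term by $C\min\{T^{-1},|\xi_j|^{-3/2}\}\le C\omega$. \qed

\end{document}
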